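\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\df}{\em}

\begin{document}

\title{An elementary proof of the alternating sign matrix theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the product formula for the number
of alternating sign matrices. A telescoping sum and a Laplace expansion turn
the number into a determinant. The determinant is made triangular, and its
$n$th diagonal entry is found by differentiating one polynomial $n$ times.
\end{abstract}

The following formula was predicted by Mills, Robbins, and Rumsey~\cite{MRR}
and first established by Zeilberger~\cite{Zeilberger}.

\begin{theorem}[Zeilberger]\label{thmain}
The number of alternating sign matrices of order $n$ is
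$$A(n)=\frac{1!\,4!\,7!\cdots(3n-2)!}{n!\,(n+1)!\cdots(2n-1)!}.$$
\end{theorem}

A square matrix is an {\df alternating sign matrix}, or {\df ASM}, if the
non-zero entries of every row and every column read $1,-1,1,\ldots,-1,1$
(possibly a single $1$). Equivalently, the partial sums along each row and
column are all $0$ or $1$, and the full sums are $1$. The smallest ASM that
is not a permutation matrix is
$$\begin{pmatrix}0&1&0\\1&-1&1\\0&1&0\end{pmatrix}.$$

The short proofs of Theorem~\ref{thmain} form two families. The first begins
with Kuperberg~\cite{Kuperberg}, who used the Yang--Baxter equation and the
Izergin--Korepin determinant for square ice. Stroganov~\cite{Stroganov} and
Okada~\cite{Okada} found that at a cube root of unity the state sum is a Schur
function, so that the count follows from Weyl's dimension formula; a compact
account is in \cite[Appendix~B]{FZ}. The second family begins with Fischer's
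formula for monotone triangles~\cite{Fischer:operator}.
Fischer~\cite{Fischer:short} deduces from it a linear system for refined
counts of ASM's, and then shows that the system determines them.
Aigner~\cite{Aigner} converts it to a determinant, which he evaluates by
condensation in a family with two more parameters. The closest argument to
ours is the one outlined by Fischer and Reibnegger~\cite[\S2]{FR}, which
combines Fischer's formula, an antisymmetrizer identity, and Andrews'
evaluation of the descending plane partition determinant~\cite{Andrews}.

Our proof belongs to the second family, but it quotes none of these results.
We obtain Fischer's formula from a two-step recurrence, and in place of
Andrews' evaluation we use one observation about polynomials in one variable
(Lemma~\ref{lpivot}). The proof needs no Yang--Baxter equation, spectral
parameters, roots of unity, character formulas, or binomial sums, and the only
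determinant that it evaluates is triangular. We treat only the plain count,
not the weighted counts that also appear in \cite{Kuperberg}.

\subsection*{Acknowledgements}

Lemma~\ref{lfischer} is Fischer's formula, in a form close to
\cite[\S1]{FR}. Our proof of it condenses her summation method, and relation
(\ref{erel}) is the condition for adjacent particles in the Bethe ansatz for
square ice, which goes back to Lieb~\cite{Lieb}. Lemma~\ref{ldet} is a case of
an identity in \cite[\S3]{AFKNT}, with essentially the same proof.
The idea that a three-term equation forces a polynomial to have missing
coefficients is due to Stroganov~\cite{Stroganov}, who applied it to the
Izergin--Korepin determinant. Removing a polynomial of low degree by
differentiation is a classical device in Pad\'e approximation. To our
knowledge, Lemma~\ref{lpivot} and its use to evaluate the determinant are new.

\section{Monotone triangles}

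Let $k=(k_0,\ldots,k_r)$ and $l=(l_1,\ldots,l_r)$ be strictly increasing
sequences of integers. We write $l\prec k$ if $k_{i-1}\le l_i\le k_i$ for
$1\le i\le r$. A chain $\emptyset\prec\cdots\prec l\prec k$ is a
{\df monotone triangle} with bottom row $k$. The number $\alpha(k)$ of such
chains satisfies
$$\alpha(\emptyset)=1,\qquad \alpha(k)=\sum_{l\prec k}\alpha(l).$$

Number the columns of an $n\times n$ matrix by $1-n,\ldots,-1,0$. The column
conditions for an ASM say that the first $r$ rows add up to the indicator
vector of a set of columns for each $r$, and that the last of these sets
contains every column. The row conditions say that each set, listed in
increasing order, is related to the next by $\prec$. We thus have the usual
correspondence~\cite{MRR}:
\begin{equation}\label{easm}
A(n)=\alpha(1-n,\ldots,-1,0).
\end{equation}

Let $R$ be the $\mathbb{Q}$-algebra with non-commuting generators $e_m$, for
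$m\in\mathbb{Z}$, and relations
\begin{equation}\label{erel}
e_m^2-e_me_{m+1}+e_{m+1}^2=0.
\end{equation}
If $d_m=e_{m+1}-e_m$, then (\ref{erel}) says that $d_m^2=-e_{m+1}e_m$.

\begin{lemma}\label{ltelescope}
If $k=(k_0,\ldots,k_r)$ is strictly increasing, then in $R$,
$$\sum_{l\prec k}d_{l_1}\cdots d_{l_r}
=\sum_{i=0}^r(-1)^i\,e_{k_0}\cdots e_{k_{i-1}}\,
e_{k_{i+1}+1}\cdots e_{k_r+1}.$$
\end{lemma}

\begin{proof}
Let $S_j$ be the left side for the sequence $(k_0,\ldots,k_j)$, so that
$S_0=1$ and $S_1=e_{k_1+1}-e_{k_0}$. To compute $S_{j+1}$ for $j\ge1$, let
$l_{j+1}$ run freely from $k_j$ to $k_{j+1}$, and then remove the terms with
$l_j=l_{j+1}=k_j$, which are the only ones that are not strictly increasing:
$$S_{j+1}=S_j\,(e_{k_{j+1}+1}-e_{k_j})-S_{j-1}\,d_{k_j}^2.$$
Since $d_{k_j}^2=-e_{k_j+1}e_{k_j}$, this can be written as
$$S_{j+1}-S_j\,e_{k_{j+1}+1}=-(S_j-S_{j-1}\,e_{k_j+1})\,e_{k_j}.$$
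Hence $S_j=S_{j-1}\,e_{k_j+1}+(-1)^je_{k_0}\cdots e_{k_{j-1}}$ for all
$j\ge1$, and the lemma follows by induction.
\end{proof}

For a Laurent polynomial $f$ in an ordered list of variables
$x_1,\ldots,x_r$, let
$$\Alt f=\sum_\sigma\sgn(\sigma)\,f(x_{\sigma(1)},\ldots,x_{\sigma(r)}),$$
where $\sigma$ runs over all permutations. Expand $\Alt f$ in a Taylor series
at $(1,\ldots,1)$. Let $\langle f\rangle$ be the coefficient of
$\prod_i(x_i-1)^{i-1}$, and let $\langle f\rangle'$ be the coefficient of
$\prod_i(x_i-1)^i$. Both vanish if $f$ is symmetric in some two of its
variables, and clearly
\begin{equation}\label{eshift}
\Bigl\langle f\prod_i(x_i-1)\Bigr\rangle'=\langle f\rangle.
\end{equation}
If instead the variables are $x_0,\ldots,x_r$, then the first step in
extracting $\langle f\rangle$ is to set $x_0=1$ in $\Alt f$. Sorting the terms
by the position $i$ that $x_0$ occupies, we get
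\begin{equation}\label{eexpand}
\langle f\rangle=\sum_{i=0}^r(-1)^i\bigl\langle f|_{x_i=1}\bigr\rangle',
\end{equation}
where the remaining variables keep their order.

Given any sequence of integers $k$, take one variable $x_i$ for each term
$k_i$, and define
$$w(k)=\prod_i x_i^{k_i}\prod_{i<j}(1-x_i+x_ix_j).$$

\begin{lemma}[Fischer]\label{lfischer}
If $k$ is strictly increasing, then $\alpha(k)=\langle w(k)\rangle$.
\end{lemma}

\begin{proof}
We first check that the rule
$$\lambda(e_{l_1}\cdots e_{l_r})=\langle w(l_1,\ldots,l_r)\rangle'$$
defines a linear functional on $R$. Insert the left side of (\ref{erel}) into
a word, at positions $i$ and $i+1$. The corresponding combination of three
$w$'s is
$$(x_ix_{i+1})^m(1-x_{i+1}+x_ix_{i+1})(1-x_i+x_ix_{i+1})$$
times a factor that is symmetric in $x_i$ and $x_{i+1}$. The whole product is
then symmetric in these two variables, so its bracket vanishes, as required.

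The lemma reads $1=1$ for the empty sequence. Let $k=(k_0,\ldots,k_r)$, assume
the lemma for shorter sequences, and apply $\lambda$ to
Lemma~\ref{ltelescope}. On the left, (\ref{eshift}) gives
$$\lambda(d_{l_1}\cdots d_{l_r})
=\Bigl\langle w(l)\prod_i(x_i-1)\Bigr\rangle'=\langle w(l)\rangle=\alpha(l),$$
so the sum is $\alpha(k)$. For the right side, note that setting $x_i=1$ turns
the factor of $w(k)$ that links $x_i$ with $x_j$ into $1$ if $j<i$, and into
$x_j$ if $j>i$. Thus
$$w(k)|_{x_i=1}=w(k_0,\ldots,k_{i-1},k_{i+1}+1,\ldots,k_r+1),$$
and by (\ref{eexpand}) the sum on the right is $\langle w(k)\rangle$.
\end{proof}

Let $\rho(x)=1-1/x$, so that $1-x_i+x_ix_j=x_i\,(x_j-\rho(x_i))$. When
$k_i=i-n$ for $1\le i\le n$, the powers of each $x_i$ in $w(k)$ cancel.
Therefore (\ref{easm}) and Lemma~\ref{lfischer} give
\begin{equation}\label{ebracket}
A(n)=\Bigl\langle\prod_{1\le i<j\le n}\bigl(x_j-\rho(x_i)\bigr)\Bigr\rangle.
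\end{equation}

\section{Determinants}

For a polynomial $g(u)$, define the Laurent polynomial
$$Dg(x)=\frac{g(x)-g(\rho(x))}{x-\rho(x)}.$$

\begin{lemma}[Aigner, Fischer, Konvalinka, Nadeau, Tewari]\label{ldet}
If $g_j$ is any monic polynomial of degree $j$ for $1\le j\le n$, then
$$\Alt\prod_{1\le i<j\le n}\bigl(x_j-\rho(x_i)\bigr)
=\det\bigl(Dg_j(x_i)\bigr)_{1\le i,j\le n}.$$
\end{lemma}

\begin{proof}
Since $D$ is linear and kills constants, column operations show that the
determinant does not depend on the choice of the $g_j$. This remains true if
their coefficients lie in $\mathbb{Q}(x_1,\ldots,x_n)$. So we may take
$g_j=u^j$ for $j<n$ and $g_n=\prod_{m=1}^n(u-\rho(x_m))$, for which
$$Dg_n(x_i)=\prod_{m\ne i}\bigl(x_i-\rho(x_m)\bigr).$$
Expand along the last column. By induction on $n$, the $i$th term of the
expansion is the sum of those terms on the left with $\sigma(n)=i$.
\end{proof}

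Row $i$ of the matrix in Lemma~\ref{ldet} involves only $x_i$, so we can
extract the coefficient in (\ref{ebracket}) one row at a time:
\begin{equation}\label{edet}
A(n)=\det M,\qquad
M_{i,j}=\text{the coefficient of $(x-1)^{i-1}$ in $Dg_j(x)$}.
\end{equation}
We will choose the $g_j$ so that $M$ is triangular. Because $\rho$ has order
$3$, the diagonal entries can be found without knowing the $g_j$.

\begin{lemma}\label{lpivot}
Let $g$ be monic of degree $n\ge1$, and suppose that $Dg$ vanishes to order at
least $n-1$ at $x=1$. Then the coefficient of $(x-1)^{n-1}$ in $Dg$ is
$$c_n=\frac{(n-1)!\,(3n-2)!}{(2n-2)!\,(2n-1)!}.$$
\end{lemma}

\begin{proof}
Let
$$y=\rho(x)=\frac{x-1}{x},\qquad z=\rho(y)=\frac1{1-x},$$
and note that $\rho(z)=x$. The function $Dg(x)$ is $x^{n-1}$ plus a linear
combination of other monomials $x^ay^b$ with $a,b\ge0$ and $a+b\le n-1$. Thus
$x^{n-1}Dg(x)$ is a monic polynomial of degree $2n-2$, and by hypothesis it is
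divisible by $(x-1)^{n-1}$. In other words,
$$Dg(x)=y^{n-1}p(x)$$
for a monic polynomial $p$ of degree $n-1$. The coefficient that we want is
$p(1)$.

The three differences $g(x)-g(y)$, $g(y)-g(z)$, and $g(z)-g(x)$ add up to
zero. In terms of $p$, this says that
$$(x-y)\,y^{n-1}p(x)+(y-z)\,z^{n-1}p(y)+(z-x)\,x^{n-1}p(z)=0.$$
Here $x-y$, $y-z$, and $z-x$ are respectively $x-1$, $1$, and $-x$ times
$\frac{x^2-x+1}{x(x-1)}$. Cancel this common factor and multiply by
$x^{n-1}(x-1)^{n-1}$ to obtain
\begin{equation}\label{egap}
(x-1)^{2n-1}p(x)=x^{2n-1}\bigl[(x-1)^{n-1}p(z)\bigr]-\bigl[(-x)^{n-1}p(y)\bigr].
\end{equation}
Both bracketed expressions are polynomials in $x$ of degree at most $n-1$.

Call the two sides of (\ref{egap}) $h(x)$, and differentiate $n$ times. The
left side shows that $h^{(n)}$ is divisible by $(x-1)^{n-1}$. On the right the
second term disappears, so $h^{(n)}$ is also divisible by $x^{n-1}$. Since $h$
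is monic of degree $3n-2$, there is no room for any other factor:
$$h^{(n)}(x)=\frac{(3n-2)!}{(2n-2)!}\,x^{n-1}(x-1)^{n-1}.$$
Now $h(x)=p(1)(x-1)^{2n-1}+\cdots$ near $x=1$. Comparing the coefficients of
$(x-1)^{n-1}$ in $h^{(n)}$ gives
$$\frac{(2n-1)!}{(n-1)!}\,p(1)=\frac{(3n-2)!}{(2n-2)!}.\qedhere$$
\end{proof}

We can now construct monic polynomials $g_j$ of degree $j$ such that
$$Dg_j(x)=c_j\,(x-1)^{j-1}+\text{higher powers of }(x-1).$$
Suppose that $g_1,\ldots,g_{j-1}$ have been found. Since
$c_1,\ldots,c_{j-1}$ are non-zero, we can subtract multiples of
$g_1,\ldots,g_{j-1}$ from $u^j$, in that order, to get a polynomial $g_j$ for
which $Dg_j$ has no Taylor terms of order less than $j-1$. By
Lemma~\ref{lpivot}, the next coefficient is $c_j$. (The first three
polynomials are $u$, $u^2-u$, and $u^3-\frac32u^2+\frac12u$, with
$c_1,c_2,c_3=1,2,\frac72$.)

With this choice the matrix $M$ in (\ref{edet}) is lower triangular, and
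$$A(n)=\prod_{j=1}^n\frac{(j-1)!\,(3j-2)!}{(2j-2)!\,(2j-1)!}
=\frac{0!\,1!\cdots(n-1)!\;\cdot\;1!\,4!\cdots(3n-2)!}{0!\,1!\,2!\cdots(2n-1)!}.$$
Cancelling $0!\,1!\cdots(n-1)!$ leaves the formula of Theorem~\ref{thmain}.

\end{document}
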